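# Distribution-free adaptation and minimax rates in regression with one-sided errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a boundary function on $[0,1]^d$ from observations with one-sided errors. One estimator satisfies an oracle inequality for every common error distribution, and more generally whenever the error quantiles are comparable near the endpoint. The inequality holds for all $L_q$ losses, $1\le q\le\infty$, at once. It removes the tail assumptions from the adaptation theorem of Jirak, Meister and Reiß. For identically distributed errors with sharpness index $\alpha$, we also determine the minimax rate and attain it adaptively. This rate is strictly faster than theirs for every $\alpha\ge2$.

## 1. The problem and earlier results

We observe
$$Y_i=f(x_i)-\xi_i,\qquad i=1,\dots,n,$$
where $x_i\in[0,1]^d$, the function $f$ is bounded and measurable, and the errors $\xi_i\ge0$ are independent. Put
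$$Q_i(u)=\inf\{y:\mathbb P(\xi_i\le y)\ge u\},\qquad Q=\max_iQ_i .$$
The Hölder class $\Sigma(\beta,L)$ consists of the functions whose derivatives of order $\lceil\beta\rceil-1$ are Hölder continuous with exponent $\beta-\lceil\beta\rceil+1$ and constant $L$.

To my knowledge, the best result on adaptation to both the smoothness and the error law is that of Jirak, Meister and Reiß [JMR]. They take $d=1$, equidistant design and bounded first moments, and assume
$$Q_i(u)=\mathfrak c\,u^{1/\alpha}\big\{(\log 1/u)^{\mathfrak b}+o\big((\log 1/u)^{\mathfrak b-1}\big)\big\},\qquad u\downarrow0. \tag{1}$$
Without knowing $\alpha,\beta,\mathfrak b,\mathfrak c$, they attain the rate
$$n^{-\beta/(\alpha\beta+1)}(\log n)^{\alpha\beta\mathfrak b/(\alpha\beta+1)} \tag{2}$$
in $L_q$, $q<\infty$. Pointwise, they attain (2) with $n/\log n$ in place of $n$. Each loss requires its own estimator, and the initial bandwidth requires a lower bound on $\alpha\beta$. Their method estimates the parameters in (1), and they write that a more general formulation "seems to be impossible".

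Drees, Neumeyer and Selk [DNS] ($d=1$) and Selk, Tillier and Marigliano [STM] (any $d$) prove the uniform rate $(\log n/n)^{\beta/(\alpha\beta+d)}$. They assume i.i.d. errors with $\mathbb P(\xi\le y)\sim ay^\alpha$, and their theorems use a bandwidth depending on $\alpha,\beta$. Adaptive results are also available for a known noise model [C, RS]. The $\rho$-estimators of [BBS] give Hellinger-type bounds that are optimal up to possible logarithmic factors.

Hall and Van Keilegom [HVK] prove optimality of $n^{-\beta/(\alpha\beta+d)}$ for $\beta=2$ and $\alpha<2$. For $\alpha>2$, [JMR] prove a lower bound using error laws that vary with the design point. An informal remark in [HVK, §2.4] suggests that an unknown *common* law permits little improvement without second-order information. Theorem 3 shows that it permits a polynomial improvement.

## 2. Results

An *$h$-cube* is a member of the dyadic partition of $[0,1]^d$ into cubes of side $h=2^{-j}$. We assume throughout:

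**(D)** Every dyadic cube of volume $v\ge(\log n)^{3/2}/n$ contains at least $c_0nv$ design points.

Regular grids satisfy (D). The estimators have three inputs: an integer $r\ge1$ (the maximal smoothness), a number $A\ge1$ (the confidence exponent), and a number $\kappa\ge1$. The only condition on the error laws in Theorem 1 is

**(H)** $Q_i(u)\le Q_j(\kappa u)$ for all $i,j$ and all $u\in U_n:=[1/n,(\log n)^{-1/2}]$.

Identically distributed errors always satisfy (H).

Let $\mathcal H$ be the set of dyadic $h$ with $(\log n)^2/n\le h^d\le1/\log n$, and let $h_0=\min\mathcal H$. Let $\mathcal P$ be the space of polynomials of degree less than $r$, and put
$$b_h=\max_{h\text{-cubes }I}\ \min_{P\in\mathcal P}\ \sup_I|f-P|.$$
Then $b_h$ is nondecreasing in $h$, and $b_h\lesssim h^\beta$ on $\Sigma(\beta,L)$ for $\beta\le r$.

For a bounded function $v$, let $[v]_\epsilon$ be the smallest $\lambda\ge0$ such that $|v|\le\lambda$ outside a union of $h_0$-cubes of total volume at most $\epsilon$. Clearly
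$$[v+v']_{\epsilon+\epsilon'}\le[v]_\epsilon+[v']_{\epsilon'}. \tag{3}$$
Put $\bar t=\lceil\log_2n\rceil$. Since $2^{-\bar t}<h_0^d$, we have
$$\|v\|_\infty=[v]_{2^{-\bar t}},\qquad \|v\|_q^q\le\sum_{t=1}^{\bar t}2^{1-t}[v]_{2^{-t}}^q. \tag{4}$$

**Theorem 1 (oracle inequality).** There are an estimator $\hat f$ and constants $C,n_0$, depending only on $d,r,A,\kappa,c_0$, with the following property. Suppose that $n\ge n_0$ and (H) holds. Then for every $f$ and every $h\in\mathcal H$, with probability at least $1-h^A$,
$$[\hat f-f]_{2^{-t}}\le C\Big\{b_h+Q\Big(\frac{Ct}{nh^d}\Big)\Big\}\qquad\text{for all }t=1,\dots,\bar t .$$

No regular variation, continuity or moment is assumed. The error laws may depend on $n$, and the constants do not depend on them.

**Corollary 2.** Assume (H) and $\mathbb E\xi_i\le M$. Assume also that $Q\le\Lambda$ on $U_n$, where $\Lambda$ is continuous, increasing, and regularly varying at $0$ with index $1/\alpha>0$. Let $\beta\le r$ and put $\rho(n)=h^\beta$, where $h$ solves $h^\beta=\Lambda(1/(nh^d))$. A clipped version $\hat f^{\,c}$ of $\hat f$ satisfies, uniformly over $\Sigma(\beta,L)$ and for $1\le p\le A/r$,
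$$\big(\mathbb E\|\hat f^{\,c}-f\|_q^p\big)^{1/p}\lesssim\begin{cases}\rho(n),&1\le q<\infty,\\ \rho(n/\log n),&q=\infty.\end{cases}$$
The estimator does not depend on $q,\beta,L,\Lambda$ or $M$.

Under (1), condition (H) holds with $\kappa=2$ for large $n$, and for $d=1$ the rate $\rho(n)$ is (2). Thus Corollary 2 contains the $L_q$ theorem of [JMR]. It extends it to arbitrary slowly varying factors and all dimensions, with no lower bound on $\alpha\beta$. Section 6 also recovers their pointwise theorem, in which the tail parameters vary with $x$.

The second theorem improves the rate itself. Let $\mathcal F$ be the class of distribution functions $F$ on $[0,\infty)$ with mean at most $M$ and
$$ay^\alpha\le F(y)\le\kappa ay^\alpha\qquad(0\le y\le y_0).$$
To avoid degenerate classes, assume $\kappa>1$, $\kappa ay_0^\alpha\le1$ and $M\ge3y_0$. Every law with finite mean and $F(y)\sim a'y^\alpha$ lies in such a class with $\kappa=2$. Define
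$$\varphi_n=\begin{cases}n^{-\beta/(\alpha\beta+d)},&\alpha<2,\\ (n\log n)^{-\beta/(2\beta+d)},&\alpha=2,\\ n^{-\beta/(2\beta+d)},&\alpha>2,\end{cases}\qquad\qquad\psi_n=\max\{\varphi_n,\ n^{-1/\alpha}\}.$$

**Theorem 3 (minimax rates).** Let $\alpha>0$, $0<\beta\le r$, $1\le q<\infty$ and $1\le p\le A/r$. Consider the risk $(\mathbb E\|\hat f-f\|_q^p)^{1/p}$ over $f\in\Sigma(\beta,L)$.

(a) If the errors are i.i.d. with unknown law in $\mathcal F$, the minimax risk is of order $\psi_n$. It is attained by one estimator whose only inputs are $r,A,\kappa$.

(b) If each error may have its own law in $\mathcal F$, the minimax risk is of order $n^{-\beta/(\alpha\beta+d)}$. It is attained by $\hat f^{\,c}$.

So the rate of [JMR] is suboptimal for identically distributed errors: by a logarithmic factor at $\alpha=2$, and by a power of $n$ for every $\alpha>2$. There is a second transition at $\alpha=2+d/\beta$, beyond which the rate is $n^{-1/\alpha}$.

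**Condition (H) cannot simply be dropped from Theorem 1.** Choose $h_1$ with $nh_1^d\asymp n^{1/3}$ and an $h_1$-cube $I$ with at most $nh_1^d$ design points. Compare two models.

- In the first, $f=-\mathbf 1_I$ and all errors vanish.
- In the second, $f=0$ and the errors vanish outside $I$. Inside $I$ they equal $0$ with probability $n^{-1/2}$ and $1$ otherwise.

The two samples coincide with probability tending to one. Yet the sup-norm bound of Theorem 1 is zero in both models: take $h=h_1$ in the first and $nh^d\asymp n^{2/3}$ in the second.

**Method.** The proof of Theorem 1 estimates no tail parameter. Each local fit comes with an observable bound on its stochastic error *up to an additive constant*. That constant is then determined at "anchor" points selected from an independent half of the sample.

Several ingredients have precedents. Bracketing a median by statistics of independent groups is classical; see [KBW]. The bandwidth rule is of Lepski and Goldenshluger–Lepski type [L, GL]. Schmidt-Hieber [S] used truncation to adapt to all $L_q$ losses under Gaussian noise. Estimating the shape of a frontier first and its level afterwards is the idea of corrected least squares; see [MY] for a nonparametric version.

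Below, $n$ is large, $t\in\{1,\dots,\bar t\}$, $\epsilon_t=2^{-t-6}$ and $\gamma=1/(6\kappa)$. All bandwidths in the constructions lie in $\mathcal H$.

## 3. Local fits with observable error bounds

Fix a power of two $J\ge4dr^2$. The *cells* of an $h$-cube are its $J^d$ dyadic subcubes of side $h/J$.

By (D), we can discard points so that each cell of each $h_0$-cube contains exactly $2m_0$ points, with $m_0\asymp nh_0^d$. Colour $m_0$ of them red and $m_0$ blue. Each cell of an $h$-cube then contains $m_h=m_0(h/h_0)^d\asymp nh^d$ points of each colour.

Fix a colour and a pair $(h,t)$. Let $G=Kt$, where the integer $K$ is chosen in Lemma 5. Let $s$ be the largest power of two not exceeding $m_h/G$. Then
$$s\asymp nh^d/t,\qquad \log n\lesssim s\le n/\log n. \tag{5}$$
In each cell fix $G$ disjoint groups of $s$ points of the given colour. All these choices depend on the design only.

A *statistic* is a continuous piecewise linear map $T:\mathbb R^s\to\mathbb R$ that is nondecreasing in each coordinate and satisfies $T(v+c\mathbf 1)=T(v)+c$. We call it *calibrated by the constants $(\theta,\omega)$* if its value on the errors of each group satisfies
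$$\mathbb P(T\le\theta)\ge2\gamma,\qquad\mathbb P(T\ge\theta)\ge2\gamma,\qquad\mathbb P(|T-\theta|>\omega)\le\gamma/2. \tag{6}$$
The estimators never use $\theta$ or $\omega$.

For a vector $v=(v_i)$ and a cell $B$, evaluate $T$ on each of the $G$ groups. Let $T_B^-(v)$ be the $\lceil\gamma G\rceil$-th smallest of these values and $T_B^+(v)$ the $\lceil\gamma G\rceil$-th largest. Both maps are monotone and commute with adding constants. Call an $h$-cube *good* if all its cells satisfy
$$\theta-\omega\le T_B^-(\xi)\le\theta\le T_B^+(\xi)\le\theta+\omega, \tag{7}$$
and *bad* otherwise.

On each $h$-cube $I$, let $P_I\in\mathcal P$ minimize
$$\max_{B\subset I}\ \max_\pm\ \big|T_B^\pm\big((P(x_i)-Y_i)_i\big)\big|,$$
and let $w_I$ be the minimal value. The minimum exists because the objective is nonnegative and piecewise linear. Ties, here and below, are broken by a fixed measurable rule. The *fit* $g_{h,t}$ equals $P_I$ on $I$.

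**Lemma 4.** On every good cube $I$,
$$w_I\le b_h+\omega,\qquad \sup_I|g_{h,t}-f+\theta|\le2w_I+3b_h .$$

*Proof.* By Markov's inequality for polynomials, each partial derivative of $\pi\in\mathcal P$ is bounded on $I$ by $2r^2h^{-1}\sup_I|\pi|$. So the oscillation of $\pi$ on a cell is at most $\frac12\sup_I|\pi|$. Hence
$$\sup_I|\pi|\le2\max_{B\subset I}\inf_B|\pi|. \tag{8}$$

Choose $P_0\in\mathcal P$ with $|f-P_0|\le b_h$ on $I$. Inserting $P_0-\theta$ in the objective and using (7) gives $w_I\le b_h+\omega$.

Now put $\pi=P_I-P_0+\theta$. Then
$$P_I(x_i)-Y_i=\xi_i-\theta+\pi(x_i)+(P_0-f)(x_i).$$
Applying $T_B^-$ and $T_B^+$ and using (7), we get
$$-w_I\le\sup_B\pi+b_h,\qquad w_I\ge\inf_B\pi-b_h.$$
Since $B$ is connected, $\inf_B|\pi|\le w_I+b_h$. By (8), $\sup_I|\pi|\le2w_I+2b_h$. ∎

**Lemma 5.** Given $\Gamma$, we can choose $K=K(\Gamma,d,r,\kappa)$ such that, for a calibrated statistic, the cubes are bad independently, each with probability at most $2^{-\Gamma t}$.

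Suppose that $\Gamma$ is large in terms of $A$, and fix a colour and a calibrated statistic for each pair $(h',t)$. Then for each $h$, with probability at least $1-h^A/3$, the bad cubes for $(h',t)$ have total volume at most $\epsilon_t$ for all $h'\le h$ and all $t$.

*Proof.* Condition (7) holds if at least $\gamma G$ groups have $T\le\theta$, at least $\gamma G$ have $T\ge\theta$, and fewer than $\gamma G$ have $|T-\theta|>\omega$. By (6) and Hoeffding's inequality, a cube is bad with probability at most $3J^de^{-\gamma^2Kt/2}$. Different cubes use different errors. This proves the first assertion.

For $N$ independent events, each of probability at most $\eta$,
$$\mathbb P(\text{more than }\epsilon N\text{ occur})\le\binom Nk\eta^k\le(e\eta/\epsilon)^k,\qquad k=\lfloor\epsilon N\rfloor+1. \tag{9}$$
With $N=(h')^{-d}$ and $\epsilon=\epsilon_t$, this is at most $2^{-(\Gamma-9)tk}$.

Either $t\ge\frac12\log_2N$ or $k\ge\sqrt N/64$. In both cases $tk\ge\max\{t,(\log_2N)/128\}$. The probability is therefore at most $(2^tN^{1/128})^{-(\Gamma-9)/2}$. Sum over $t$ and over dyadic $h'\le h\le1/2$. ∎

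**Lemma 6.** Under (H), the statistic $T=\min$ is calibrated by
$$\theta=Q\big(1/(2\kappa s)\big),\qquad\omega=\omega_{h,t}:=Q\big(\log(2/\gamma)/s\big),$$
and $0\le\theta\le\omega$.

*Proof.* Put $u=1/(2\kappa s)$, which lies in $U_n$ by (5). By (H), $Q_i(u)\le\theta\le Q_i(\kappa u)$ for every $i$. Thus $\mathbb P(\xi_i\le\theta)\ge u$ and $\mathbb P(\xi_i<\theta)\le\kappa u$. It follows that
$$\mathbb P(T\le\theta)\ge1-e^{-1/(2\kappa)}\ge\frac1{3\kappa},\qquad \mathbb P(T\ge\theta)\ge1-s\kappa u=\frac12 .$$
Also $\mathbb P(T>\omega)\le e^{-\log(2/\gamma)}=\gamma/2$. When $T\le\omega$, both $T$ and $\theta$ lie in $[0,\omega]$. ∎

## 4. Two deterministic lemmas

The first lemma selects a bandwidth. Its proof uses only symmetry and (3). It therefore also holds for
$$[v]^\circ_\epsilon:=\min_{c\in\mathbb R}[v-c]_\epsilon$$
in place of $[v]_\epsilon$.

**Lemma 7.** Given functions $g_h$ and numbers $z_h\ge0$, let $\hat h$ minimize
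$$S(h)=4z_h+\max_{h'\le h}\big([g_h-g_{h'}]_{4\epsilon}-4z_{h'}\big)_+ .$$
Suppose that $[g_{h'}-f]_{2\epsilon}\le4z_{h'}+E$ for all $h'\le h$, where $E\ge0$. Then
$$[g_{\hat h}-f]_{6\epsilon}\le20z_h+5E.$$

*Proof.* By (3), $S(h)\le8z_h+2E$. Whichever of $h,\hat h$ is larger, the definition of $S$ gives
$$[g_{\hat h}-g_h]_{4\epsilon}\le S(\hat h)+S(h)\le2S(h).$$
Apply (3) once more. ∎

The second lemma merges the estimators for different $t$ without knowing their accuracies. Write $\operatorname{clip}(v,D)=\max\{-D,\min\{v,D\}\}$.

**Lemma 8.** From bounded functions $f_1,\dots,f_{\bar t}$ alone one can construct a function $\hat f$ with the following property. If $\lambda_t$ is nondecreasing and $[f_t-f]_{6\epsilon_t}\le\lambda_t$ for all $t$, then
$$[\hat f-f]_{2^{-t}}\le13\lambda_t\qquad\text{for all }t.$$

*Proof.* Put
$$D_t=\max_{j\le k\le t}[f_j-f_k]_{12\epsilon_j}.$$
This sequence is nondecreasing, and $D_t\le2\lambda_t$.

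Group the indices $t$ according to the interval $(2^{j-1},2^j]$, $j\in\mathbb Z$, that contains $D_t$. Indices with $D_t=0$ form a class of their own. Let $t_1<\dots<t_m=\bar t$ be the largest indices of the classes, and define
$$\hat f=f_{t_m}+\sum_{l<m}\operatorname{clip}\big(f_{t_l}-f_{t_{l+1}},\,D_{t_{l+1}}\big).$$

Let $t$ be in the class of $t_k$. The clipping is inactive in all terms with $l\ge k$ outside a union of $h_0$-cubes of volume at most $\sum_{j\ge t}12\epsilon_j=24\epsilon_t$. Outside this set those terms telescope, and
$$|\hat f-f_{t_k}|\le\sum_{l\le k}D_{t_l}\le4D_t.$$
Moreover, $[f_{t_k}-f_t]_{12\epsilon_t}\le D_{t_k}\le2D_t$. Hence $[\hat f-f]_{42\epsilon_t}\le6D_t+\lambda_t\le13\lambda_t$. Finally, $42\epsilon_t\le2^{-t}$. ∎

## 5. Proof of Theorem 1

### The estimator

All fits in this section use $T=\min$.

1. **Anchors.** For each $H\in\mathcal H$ compute the *blue* fit for $(H,1)$. In each $H$-cube $I$, select the blue index that minimizes $P_I(x_i)-Y_i$. These indices form the anchor set $\mathcal A_H$.

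2. **Error bounds.** For each $(h,t)$ compute the *red* fit $g_{h,t}$ and its values $w_I$. Call a family of $h$-cubes *$t$-small* if it has volume at most $\epsilon_t$ and contains at most one eighth of the points of $\mathcal A_H$ for each $H\ge h$. Let $z_{h,t}$ be the smallest $z\ge0$ for which $\{I:w_I>z\}$ is $t$-small.

3. **Level.** Put $\tilde g_{h,t}=g_{h,t}+\hat\theta_{h,t}$, where
$$\hat\theta_{h,t}=\max_{H\ge h}\ \operatorname*{median}_{i\in\mathcal A_H}\ \big(Y_i-g_{h,t}(x_i)\big).$$

4. **Selection.** For each $t$, apply Lemma 7 to $(\tilde g_{h,t},z_{h,t})_h$ with $\epsilon=\epsilon_t$, and call the result $f_t$. Merge the $f_t$ by Lemma 8 to obtain $\hat f$.

### The good event

Fix $h$. Let $\Omega$ be the event on which:

(i) for all $h'\le h$ and all $t$, the bad red cubes for $(h',t)$ form a $t$-small family;

(ii) at most one eighth of the blue cubes for $(h,1)$ are bad.

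By Lemmas 5 and 6, condition (ii) and the volume part of (i) each fail with probability at most $h^A/3$.

For the anchor part of (i), condition on the blue data. If $H\ge h'$, the $H^{-d}\ge\log n$ points of $\mathcal A_H$ lie in distinct $h'$-cubes. By (9), more than one eighth of them lie in bad red cubes with probability at most $(8e2^{-\Gamma})^{(\log n)/8}$. For large $\Gamma$ this is at most $n^{-A-1}$. There are $O((\log n)^3)$ triples $(h',t,H)$, and $h\ge1/n$. Therefore $\mathbb P(\Omega)\ge1-h^A$.

### The error on $\Omega$

We first show that most anchors in $\mathcal A_h$ have small errors. Let $i$ be the anchor of a good blue $h$-cube $I$. Its residual $P_I(x_i)-Y_i$ is at most every group minimum of the residuals in $I$, hence at most $w_I$. Lemmas 4 and 6 give
$$\xi_i=\big(P_I(x_i)-Y_i\big)+(f-P_I)(x_i)\le3w_I+3b_h+\omega_{h,1}\le6b_h+4\omega_{h,1}. \tag{10}$$
By (ii), this holds for at least $7/8$ of $\mathcal A_h$.

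Now fix $t$ and $h'\le h$. Let $\theta$ be the calibration constant for $(h',t)$, and put $\Delta=2z_{h',t}+3b_h$. By Lemma 4,
$$|g_{h',t}-f+\theta|\le\Delta \tag{11}$$
outside two $t$-small families: the bad cubes, and the cubes with $w_I>z_{h',t}$. In particular, (11) holds at no fewer than $3/4$ of the points of each $\mathcal A_H$ with $H\ge h'$.

We have $Y_i-g_{h',t}(x_i)=(f-g_{h',t})(x_i)-\xi_i$ and $\xi_i\ge0$. So every median in step 3 is at most $\theta+\Delta$. For $H=h$, at least $5/8$ of the anchors satisfy both (10) and (11). Consequently
$$\theta-\Delta-6b_h-4\omega_{h,1}\le\hat\theta_{h',t}\le\theta+\Delta .$$
Together with (11), this yields
$$[\tilde g_{h',t}-f]_{2\epsilon_t}\le4z_{h',t}+12b_h+4\omega_{h,1}\qquad\text{for all }h'\le h.$$

By (i) and Lemma 4, $z_{h,t}\le b_h+\omega_{h,t}$. Since $\omega_{h,t}$ is nondecreasing in $t$, Lemma 7 gives
$$[f_t-f]_{6\epsilon_t}\le80b_h+40\omega_{h,t}.$$
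Finally, $\omega_{h,t}\le Q(Ct/(nh^d))$ by (5). Lemma 8 completes the proof. ∎

## 6. Proof of Corollary 2

**Clipping.** To control the loss outside $\Omega$ we use a crude pilot $f^\circ$. On each $h_0$-cube, let it be a polynomial $P\in\mathcal P$ minimizing
$$\max_B\Big|\min_{i\in B\text{ red}}\big(P(x_i)-Y_i\big)\Big|.$$
Let $Z$ be the maximum of $\min_{i\in B\text{ red}}\xi_i$ over all cells of all $h_0$-cubes.

Take $P_0$ as in Lemma 4. Comparison with $P_0$ shows that the minimal value is at most $b_{h_0}+Z$. As in that lemma, it follows that $\inf_B|P-P_0|\le2(b_{h_0}+Z)$ on each cell. By (8),
$$\|f^\circ-f\|_\infty\le5b_{h_0}+4Z.$$

For any estimator $\hat f$, define
$$\hat f^{\,c}=f^\circ+\operatorname{clip}(\hat f-f^\circ,1).$$
On $\{Z\le1/8\}$ and for large $n$, we have $\|f^\circ-f\|_\infty\le1$. Hence on this event
$$|\hat f^{\,c}-f|\le\min\{|\hat f-f|,2\}. \tag{12}$$

On $\{Z>1/8\}$ the loss is $O(Z)$. Since $Q\le\Lambda$ on $U_n$, we have $\mathbb P(\xi_i>1/8)\le1-(\log n)^{-1/2}$ for large $n$. The $k$-th power of a minimum of nonnegative numbers is at most the product of any $k$ of them. For each fixed integer $k$ this gives
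$$\mathbb E[Z^k;Z>1/8]\le nM^k\big(1-(\log n)^{-1/2}\big)^{m_0-k}.$$
Since $m_0\gtrsim(\log n)^2$, this decays faster than every power of $n$.

**The rates.** For $q<\infty$, take $h\in\mathcal H$ with $h^\beta\asymp\rho(n)$. This is possible because the solution in the definition of $\rho(n)$ is $n^{-1/(\alpha\beta+d)+o(1)}$. Potter's bound for regularly varying functions gives, uniformly in $t\le\bar t$,
$$\Lambda\big(Ct/(nh^d)\big)\lesssim t^{2/\alpha}\rho(n).$$
By Theorem 1 and (4), $\|\hat f-f\|_q\lesssim\rho(n)$ outside an event of probability at most $h^A\lesssim\rho(n)^p$. Now use (12). For $q=\infty$, take $h^\beta\asymp\rho(n/\log n)$ and $t=\bar t$. ∎

**The pointwise theorem of [JMR].** Let $d=1$ with equidistant design and bounded means. Suppose (1) holds uniformly, with $\alpha,\mathfrak b,\mathfrak c$ Hölder continuous in the design point and $\alpha,\mathfrak c$ bounded away from zero. Suppose $f$ is $\beta$-Hölder near $x$.

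Apply $\hat f^{\,c}$, with $\kappa=2$ and $A>2r$, to the rescaled data in an interval of length $\ell=e^{-\sqrt{\log n}}$ containing $x$. On this interval the three parameters vary by $o(1/\log n)$. So all $Q_i(u)$ are asymptotically equal there, uniformly for $1/n\le u\le o(1)$, and (H) holds.

In the original units, the bound of Theorem 1 keeps its form, and the failure probability becomes $(h/\ell)^A=O(h^{2\beta})$. The argument for $q=\infty$ therefore gives mean squared error $O(\rho(n/\log n)^2)$ at $x$, with the parameters evaluated at $x$. This is their pointwise rate.

## 7. Upper bounds in Theorem 3

In (b), for small $u$ we have $Q_i(u)\le(u/a)^{1/\alpha}\le Q_j(\kappa u)$. So Corollary 2 applies.

For (a), we estimate $f$ up to a constant from the red data. We then estimate the constant from the blue data.

### Three statistics

For a power of two $j\le s$, split a group into consecutive blocks of length $j$. Let $\bar M_j$ be the average of the block minima. We use
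$$T_1=\bar M_s=\min,\qquad T_2=\bar M_2,\qquad T_3=\text{the average of }\bar M_4,\bar M_8,\dots,\bar M_s .$$

All three have finite variance, because $0\le\bar M_j\le\bar M_2$ for $j\ge2$ and $\mathbb E(\xi_1\wedge\xi_2)^2\le\mathbb E\xi_1\xi_2\le M^2$. For i.i.d. errors, Chebyshev's inequality shows that a statistic is calibrated by its median and some $\omega\lesssim(\operatorname{Var}T)^{1/2}$. We may take
$$\omega(T_1)\lesssim s^{-1/\alpha},\qquad\omega(T_2)\lesssim s^{-1/2},\qquad\text{and, if }\alpha=2,\quad\omega(T_3)\lesssim(s\log s)^{-1/2}. \tag{13}$$
The first bound is Lemma 6. The second follows from $\operatorname{Var}T_2\le2M^2/s$.

For the third, let $\alpha=2$ and let $X$ be the minimum of $j\ge4$ errors. Then
$$\mathbb EX^3\le\int_0^{y_0}3y^2e^{-jay^2}\,dy+M^3(1-ay_0^2)^{j-3}\lesssim j^{-3/2}.$$
In particular, $\operatorname{Var}\bar M_j\le(j/s)\mathbb EX^2\lesssim1/s$.

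Let $k>j$ be another power of two, and let $X'$ be an independent minimum of $k-j\ge k/2$ errors. We have $X\wedge X'=X'-(X'-X)_+$, and $\mathbb P(X\le y)\lesssim jy^2$ for all $y\ge0$. Therefore
$$\operatorname{Cov}(X,X\wedge X')\le\mathbb EX\cdot\mathbb E(X'-X)_+\lesssim j^{-1/2}\cdot j\,\mathbb EX'^3\lesssim j^{1/2}k^{-3/2}.$$
The blocks are nested, so
$$\operatorname{Cov}(\bar M_j,\bar M_k)=\frac ks\operatorname{Cov}(X,X\wedge X')\lesssim\frac1s\Big(\frac jk\Big)^{1/2}.$$
Summing over dyadic $j,k$ gives $\operatorname{Var}T_3\lesssim1/(s\log s)$. This proves (13).

### Estimating the shape

For each $(h,t)$ and each of the three statistics, compute the red fit and the smallest $z\ge0$ such that $\{I:w_I>z\}$ has volume at most $\epsilon_t$. Keep the statistic with the smallest $z$, and call the result $(g_{h,t},z_{h,t})$.

For each $t$, select $f_t$ by Lemma 7, using $[\cdot]^\circ$ and $\epsilon=\epsilon_t$. Subtract from $f_t$ a median of $f_t-f_1$ under Lebesgue measure. Merge the resulting functions by Lemma 8, and call the outcome $\hat g$.

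For the analysis, take $h\in\mathcal H$ with $h^\beta\asymp\varphi_n$. Lemma 5 holds for all three statistics outside an event of probability at most $h^A\lesssim\varphi_n^p$. Outside this event, Lemma 4 and (13) give
$$[g_{h',t}-f]^\circ_{2\epsilon_t}\le2z_{h',t}+3b_h\quad(h'\le h),\qquad z_{h,t}\le b_h+\min_j\omega(T_j)\lesssim t^\tau\varphi_n,$$
where $\tau=\max\{1/\alpha,1/2\}$. Here we used $s\asymp nh^d/t$ and $\log s\asymp\log n$.

By Lemma 7, there are constants $c_t$ with
$$[f_t-f-c_t]_{6\epsilon_t}\le\lambda_t:=Ct^\tau\varphi_n.$$
Since $12\epsilon_1<1/2$, the subtracted median is within $2\lambda_t$ of $c_t-c_1$. Put $c=c_1$. Lemma 8, applied with target $f+c$, gives
$$[\hat g-f-c]_{2^{-t}}\lesssim t^\tau\varphi_n\qquad(t\le\bar t). \tag{14}$$
In particular, $\|\hat g-f-c\|_q\lesssim\varphi_n$.

### Estimating the level

Let $N\asymp n$ be the number of blue points. Let $R_{(1)}\le\dots\le R_{(N)}$ be the ordered blue residuals $\hat g(x_i)-Y_i$. Put $k_0=\lceil N/\log n\rceil$ and
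$$\hat\alpha=\frac{\log\log n}{-\log(R_{(k_0)}-R_{(1)})},\qquad\hat\nu=\lceil32\kappa2^{\hat\alpha}\rceil,\qquad\hat c=\max_{1\le k\le k_0}\big(2R_{(k)}-R_{(\hat\nu k)}\big).$$
If one of these expressions is undefined, set $\hat c=0$. The final estimator is $\hat g-\hat c$, clipped as in Section 6.

Condition on red data satisfying (14). By (12), it suffices to prove
$$\mathbb E\min\{|\hat c-c|,2\}^p\lesssim\psi_n^p. \tag{15}$$

*The residual distribution.* Put $W_i=\hat g(x_i)-f(x_i)-c$, and write "avg" for the average over blue points. All $h_0$-cubes contain equally many blue points. So (14) gives
$$\max_i|W_i|\lesssim\varphi_n(\log n)^\tau,\qquad\operatorname{avg}|W_i|^j\le C_j\psi_n^j\quad\text{for every }j>0. \tag{16}$$

The numbers $V_k=R_{(k)}-c$ are the order statistics of the independent variables $\xi_i+W_i$. Their average distribution function is $\bar F(y)=\operatorname{avg}F(y-W_i)$. For $0<y\le y_0/2$,
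$$a\operatorname{avg}(1-|W_i|/y)_+^\alpha\le\bar F(y)/y^\alpha\le\kappa a\operatorname{avg}(1+|W_i|/y)^\alpha .$$
By (16), there is a constant $C_1$ such that
$$\tfrac12ay^\alpha\le\bar F(y)\le2\kappa ay^\alpha\qquad\text{for }C_1\psi_n\le y\le y_0/2.$$

Let $\nu=\lceil16\kappa2^\alpha\rceil$ and $v_k=(4k/(aN))^{1/\alpha}$. If $C_1\psi_n\le v_k\le y_0/4$, then $N\bar F(v_k)\ge2k$ and $N\bar F(2v_k)\le\nu k/2$. For such $k$, Chernoff's bounds give
$$\mathbb P(V_k>v_k)\le e^{-k/4},\qquad\mathbb P(V_{\nu k}\le2v_k)\le e^{-k/4}. \tag{17}$$

*The multiplier $\hat\nu$.* Apply (17) with $k=k_0$, $\lfloor k_0/\nu\rfloor$ and $\lceil N/(\log n)^2\rceil$, and use $V_1\ge-\max|W_i|$. Outside an event of probability smaller than every power of $n$,
$$V_{k_0}\asymp(\log n)^{-1/\alpha},\qquad|V_1|\lesssim(\log n)^{-2/\alpha}.$$
Then $|\hat\alpha-\alpha|\le1$, and so $\nu\le\hat\nu\le4\nu$. The exceptional event is negligible in (15), and we work outside it.

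Fix $y\in[C_2\psi_n,y_0/4]$ with $C_2$ large, and let $k_y$ be the largest $k$ with $v_k\le y$. Since $N\psi_n^\alpha\gtrsim1$, we have
$$k_y\asymp Ny^\alpha\gtrsim(y/\psi_n)^\alpha.$$
Moreover, (17) applies to $k_y$ and to every $k$ with $k_y<k\le k_0$.

*Upper deviation.* For $k\le k_y$ we have $2V_k-V_{\hat\nu k}\le V_k\le V_{k_y}$. For $k_y<k\le k_0$ we have $2V_k-V_{\hat\nu k}\le0$, unless one of the two events in (17) occurs. Thus $\hat c-c>y$ has probability at most
$$\sum_{k\ge k_y}2e^{-k/4}\lesssim e^{-k_y/4}.$$

*Lower deviation.* Put $k_*=\lceil N\psi_n^\alpha\rceil\le k_0$. For large $C_2$ we have $4\nu k_*\le k_y$, so
$$\hat c-c\ge2V_{k_*}-V_{k_y}.$$
By Markov's inequality and (16),
$$\mathbb P(V_{k_*}\le-y)\le\frac{N\bar F(-y)}{k_*}\le\frac{\kappa a}{\psi_n^\alpha}\operatorname{avg}\big(|W_i|^\alpha\mathbf 1\{|W_i|\ge y\}\big)\lesssim(\psi_n/y)^{p+1}.$$
Also $\mathbb P(V_{k_y}>y)\le e^{-k_y/4}$.

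Altogether, $|\hat c-c|>3y$ has probability $O((\psi_n/y)^{p+1})$ for $C_2\psi_n\le y\le y_0/4$. Integrating in $y$ proves (15). ∎

## 8. Lower bounds in Theorem 3

It suffices to treat $p=q=1$. Choose a law $F_*$ on $[0,2y_0]$ with $F_*(y)=a\sqrt\kappa\,y^\alpha$ on $[0,y_0]$. Require it to have a density whose square root is Lipschitz on $[y_0/2,\infty)$. This is possible because $a\sqrt\kappa\,y_0^\alpha<1$, and then $F_*\in\mathcal F$.

**A hypercube of functions.** Fix a nonzero smooth function $0\le\phi\le1$ with compact support in $(0,1)^d$. Let $\phi_I$ be its rescaled copy on the $h$-cube $I$. At least half of the $h$-cubes contain at most $2nh^d$ design points. Summing over these cubes, put
$$f_\sigma=\delta\sum_I\sigma_I\phi_I,\qquad\sigma_I\in\{0,1\},\qquad\delta=c'h^\beta.$$
For a small constant $c'$, all $f_\sigma$ lie in $\Sigma(\beta,L)$.

Suppose that changing one coordinate of $\sigma$ changes the law of the sample by at most $1/2$ in total variation. Then Assouad's lemma [T, Theorem 2.12] gives, for every estimator,
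$$\max_\sigma\mathbb E_\sigma\|\hat f-f_\sigma\|_1\gtrsim\delta. \tag{18}$$

**The bound $\varphi_n$ in (a).** Let all errors have law $F_*$. Consider the squared Hellinger distance between $F_*$ and a shift of it by at most $\delta$. Splitting the integral at $2\delta$ bounds it by a constant times
$$\delta^\alpha+\delta^2\int_{2\delta}^{3y_0}y^{\alpha-3}\,dy\ \lesssim\ \eta(\delta):=\begin{cases}\delta^\alpha,&\alpha<2,\\ \delta^2\log(1/\delta),&\alpha=2,\\ \delta^2,&\alpha>2.\end{cases}$$
Neighbouring sample laws thus have squared Hellinger distance $O(nh^d\eta(\delta))$. This is small when $h$ is a small multiple of $\varphi_n^{1/\beta}$. Then (18) gives the lower bound $\varphi_n$.

**A coupling.** Choose $K_1>1$ with $(1-1/K_1)^\alpha\ge\kappa^{-1/2}$. For $\xi\sim F_*$, small $\delta$ and $0\le v\le\delta$, put
$$\xi^{v}=\xi+v\,\mathbf 1\{\xi>K_1\delta\}.$$
The distribution function of $\xi^v$ equals $F_*$ on $[0,K_1\delta]$ and always lies between $F_*(y-\delta)$ and $F_*(y)$. Its mean is at most $3y_0$. By the choice of $K_1$, it belongs to $\mathcal F$. Moreover,
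$$v-\xi^v=-\xi\quad\text{except on an event of probability }F_*(K_1\delta)\lesssim\delta^\alpha. \tag{19}$$

**The bound $n^{-1/\alpha}$ in (a).** Compare $f=0$ with errors $\xi_i$ to $f\equiv\delta$ with errors $\xi_i^\delta$. Both models have i.i.d. errors in $\mathcal F$. By (19), their total variation distance is $O(n\delta^\alpha)$. This is at most $1/2$ when $\delta$ is a small multiple of $n^{-1/\alpha}$. Every estimator then has risk $\gtrsim\delta$ in one of the two models.

**The bound in (b).** Under $f_\sigma$, use the errors $\xi_i^{\,f_\sigma(x_i)}$. By (19), neighbouring sample laws have total variation distance $O(nh^d\delta^\alpha)$. Take $h$ to be a small multiple of $n^{-1/(\alpha\beta+d)}$ and apply (18). ∎

## References

[BBS] Y. Baraud, L. Birgé and M. Sart. A new method for estimation and model selection: ρ-estimation. *Invent. Math.* 207 (2017). arXiv:1403.6057.

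[C] M. Chichignoud. Minimax and minimax adaptive estimation in multiplicative regression: locally Bayesian approach. *Probab. Theory Related Fields* 153 (2012). arXiv:1006.0024.

[DNS] H. Drees, N. Neumeyer and L. Selk. Estimation and hypotheses testing in boundary regression models. *Bernoulli* 25 (2019). arXiv:1408.3979.

[GL] A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* 39 (2011).

[HVK] P. Hall and I. Van Keilegom. Nonparametric "regression" when errors are positioned at end-points. *Bernoulli* 15 (2009). arXiv:0909.0823.

[JMR] M. Jirak, A. Meister and M. Reiß. Adaptive function estimation in nonparametric regression with one-sided errors. *Ann. Statist.* 42 (2014), 1970–2002. arXiv:1305.6430.

[KBW] A. K. Kuchibhotla, S. Balakrishnan and L. Wasserman. The HulC: confidence regions from convex hulls. *J. R. Stat. Soc. Ser. B* 86 (2024).

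[L] O. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1991), 454–466.

[MY] C. Martins-Filho and F. Yao. Nonparametric frontier estimation via local linear regression. *J. Econometrics* 141 (2007), 283–319.

[RS] M. Reiß and J. Schmidt-Hieber. Posterior contraction rates for support boundary recovery. arXiv:1703.08358.

[S] J. Schmidt-Hieber. On an estimator achieving the adaptive rate in nonparametric regression under $L^p$-loss for all $1\le p\le\infty$. arXiv:1303.3118.

[STM] L. Selk, C. Tillier and O. Marigliano. Multivariate boundary regression models. arXiv:2004.09881.

[T] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
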